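\documentclass{amsproc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\Gol}{{\mathcal{G}}}

\begin{document}

\title{The Barnes lattice as a tensor factor.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Coulangeon and Nebe on the minimum of the Hermitian tensor products of the Barnes lattice and the Leech lattice. As an application, the computer search in their proof of the extremality of Nebe's 72-dimensional lattice is replaced by a counting argument.
\end{abstract}

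\maketitle

\section{Introduction}

In \cite{dim72} Nebe constructs an even unimodular lattice $\Gamma$ of dimension 72 which is \textit{extremal}, that is, of minimum 8. It comes from a tensor product over $\Z[\alpha]$, where $\alpha=\frac{1+\sqrt{-7}}{2}$. One factor is the 3-dimensional Barnes lattice $P_b$. The other is the first of the nine Hermitian structures $P_1,\ldots,P_9$ of the Leech lattice, which were classified in \cite{Hentschel}. The main theorem of Coulangeon and Nebe \cite[Theorem 5.3]{CN} explains what distinguishes this structure: the Hermitian minimum of $P_b\otimes P_i$ is always 3 or 4, and there are as many vectors of norm 3 as there are isometric embeddings of $P_b$ into $P_i$.

Both proofs in \cite{CN} start from the inequality of \cite{coul}, which bounds the norm of a tensor by the discriminants of sublattices of the two factors, and from its equality case. They then have to bound these discriminants in dimensions 2 and 3. In dimension 3 the first proof quotes a computer classification of perfect Hermitian lattices, while the second uses Hermite's constant $\gamma_6$, reduction theory and an enumeration of Gram matrices. The same method underlies the recent construction of extremal lattices of dimension 88 in \cite{Sakamoto}.

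The proof in this note needs none of these tools. It only uses that in a lattice $P$ of minimum 2 the sublattices $\alpha P$, $\overline{\alpha}P$ and $2P$ have minima 4, 4 and 8, and so it works in any dimension. Its starting point is known. The description of $P_b\otimes P$ by congruences in $P^3$ is the lattice version of Turyn's construction (see \cite{Queb}, \cite{Griess}, \cite{dim72}). It shows that the minimum is 3 or 4, and that the three components of a vector of norm 3 are minimal vectors (\cite{Griess}, \cite[Lemma 1.2]{NP}). For the Leech lattice, Griess \cite[Section 4]{Griess} also proves that these components are orthogonal in the Euclidean sense. What we add is that one more congruence makes them orthogonal for the \textit{Hermitian} form, and that such a vector is the same thing as an embedding of $P_b$.

Section \ref{s2} fixes the notation, and Section \ref{s3} contains the whole proof of the theorem. Section \ref{s4} is a supplement. To conclude that $\Gamma$ is extremal one has to know that $P_1$ does not contain $P_b$, and in \cite{CN} this is checked by computer. The proofs of extremality in \cite{dim72}, \cite{NP} and \cite{Harada} also end in a computer search. We show that it suffices to know that $\Aut(P_1)\cong\SL_2(25)$.

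\section{Notation for Hermitian lattices}\label{s2}

Put $K=\Q[\sqrt{-7}]$ and $\beta=\overline{\alpha}$, so that $\alpha+\beta=1$ and $\alpha\beta=2$. A \textit{Hermitian lattice} is a free $\Z[\alpha]$-module $P$ of finite rank with a positive definite Hermitian form $h:P\times P\to K$, linear in the first variable. The \textit{norm} of $x$ is $N(x):=h(x,x)$, and $\min(P)$ is the least norm of a non-zero vector. The \textit{trace lattice} is $P$ with the inner product $x\cdot y:=\Tr_{K/\Q}h(x,y)$; its Euclidean minimum is $2\min(P)$. One has
\begin{equation*}
N(x+y)=N(x)+N(y)+x\cdot y,\qquad \alpha x\cdot y=x\cdot\beta y,\qquad \beta x\cdot x=N(x).
\end{equation*}
Note that $\alpha\equiv1\bmod\beta$, that $\beta\equiv1\bmod\alpha$, and that $\alpha P\cap\beta P=2P$. In particular signs play no role in congruences modulo $\alpha P$ or $\beta P$.

Tensor products are taken over $\Z[\alpha]$, with $h(a\otimes x,b\otimes y)=h(a,b)h(x,y)$. The \textit{representation number} of $P$ for a lattice $M$ is the number of isometric embeddings $M\to P$.

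The \textit{Barnes lattice} $P_b$ has the Gram matrix
\begin{equation}\label{gram}
\begin{pmatrix} 2&\alpha&-1\\ \beta&2&\alpha\\ -1&\beta&2\end{pmatrix}.
\end{equation}
We realise it in $K^3$, with the form $h(a,a')=\frac12\sum a_i\overline{a'_i}$, by the basis
$$b_1=(1,\alpha,1),\qquad b_2=(0,2,0),\qquad b_3=(-\beta,\beta,0).$$
The complex conjugate lattice $\overline{P_b}$ is isometric to $P_b$, because its basis $(\overline{b_3},\overline{b_2},\overline{b_1})$ again has the Gram matrix (\ref{gram}).

\section{Tensor products with the Barnes lattice.}\label{s3}

We first write tensors and embeddings in the same coordinates.

\begin{lemma}\label{coord}
For a Hermitian lattice $P$ let
$$R:=\{(x_1,x_2,x_3)\in P^3\mid x_1\equiv x_2\equiv x_3\bmod\beta P,\ \ x_1+x_2+x_3\in\alpha P\},$$
with norm $N(x)=\frac12\bigl(N(x_1)+N(x_2)+N(x_3)\bigr)$.
\begin{itemize}
\item[(a)] $P_b\otimes P$ is isometric to $R$.
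\item[(b)] The isometric embeddings $P_b\to P$ are in bijection with those $x\in R$ that satisfy $h(x_i,x_j)=2\delta_{ij}$ for all $i,j$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Inside $K^3\otimes P=(KP)^3$, which carries the stated norm, the elements of $P_b\otimes P$ are
$$b_1\otimes p+b_2\otimes q+b_3\otimes r=(p-\beta r,\ \alpha p+2q+\beta r,\ p)\qquad(p,q,r\in P).$$
They lie in $R$. Conversely, from $x\in R$ subtract the element with $p=x_3$, $q=0$ and $r=(x_3-x_1)/\beta$. What remains is some $(0,y,0)\in R$. Then $y\in\alpha P\cap\beta P=2P$, so $(0,y,0)\in b_2\otimes P$.

(b) We may replace $P_b$ by $\overline{P_b}$. Every linear map $K^3\to KP$ has the form $a\mapsto\frac12\sum a_ix_i$ for a unique $x\in(KP)^3$, and it is isometric exactly when $h(x_i,x_j)=2\delta_{ij}$. It sends $\overline{b_2},\overline{b_3},\overline{b_1}$ to
$$x_2,\qquad (x_2-x_1)/\beta,\qquad (x_1+\beta x_2+x_3)/2.$$
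The first two vectors lie in $P$ if and only if $x_1,x_2\in P$ and $x_1\equiv x_2\bmod\beta P$. Given this, the third lies in $P$ if and only if $x_3\equiv x_1\bmod\beta P$ and $x_1+x_2+x_3\in\alpha P$. So $\overline{P_b}$ is mapped into $P$ if and only if $x\in R$.
\end{proof}

For the nine lattices $P=P_i$ the following is \cite[Theorem 5.3]{CN}.

\begin{theorem}\label{main}
Let $P$ be a Hermitian $\Z[\alpha]$-lattice with integral norms and $\min(P)=2$. Then $\min(P_b\otimes P)$ is $3$ or $4$, and the number of vectors of norm $3$ in $P_b\otimes P$ is the representation number of $P$ for $P_b$. Hence the minimum is $4$ precisely when no sublattice of $P$ is isometric to $P_b$.
\end{theorem}

\begin{proof}
We have
\begin{equation}\label{minima}
\min(\alpha P)=\min(\beta P)=4,\qquad \min(2P)=8.
\end{equation}
All norms in $R\cong P_b\otimes P$ are integers, since split vectors have integral norms and integral inner products $(b\otimes p)\cdot(b'\otimes p')=(h(b,b')p)\cdot p'$. If $N(p)=2$, then $b_1\otimes p$ has norm 4.

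Let $0\neq x\in R$. If one component of $x$ vanishes, then all of them lie in $\beta P$. Either two of them are non-zero, or the only non-zero one lies in $2P$. In both cases $N(x)\geq4$ by (\ref{minima}). If no component vanishes, then $N(x)\geq3$, with equality if and only if $N(x_1)=N(x_2)=N(x_3)=2$. So the minimum is 3 or 4.

By Lemma \ref{coord}(b) it remains to show that $N(x)=3$ implies $h(x_i,x_j)=0$ for $i\neq j$. Let $k$ be the third index.
\begin{itemize}
\item The two vectors $x_i\pm x_j$ lie in $\beta P$. They are non-zero, as they are congruent modulo $\alpha P$ to $x_k$, which has norm 2. Hence
$$4\leq N(x_i\pm x_j)=4\pm x_i\cdot x_j,$$
and $x_i\cdot x_j=0$ for all $i\neq j$.
\item The four vectors $\beta x_i\pm x_j\pm x_k$ lie in $\alpha P\cap\beta P=2P$. They are non-zero, as their inner product with $x_i$ is $\beta x_i\cdot x_i=2$. Hence
$$8\leq N(\beta x_i\pm x_j\pm x_k)=8\pm\beta x_i\cdot x_j\pm\beta x_i\cdot x_k$$
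for all four choices of signs, and $\beta x_i\cdot x_j=0$.
\end{itemize}
So both $h(x_i,x_j)$ and $\beta h(x_i,x_j)$ have trace 0, whence $h(x_i,x_j)=0$.
\end{proof}

\section{An application to the lattice $\Gamma$.}\label{s4}

From now on the trace lattice of $P$ is the Leech lattice $\Lambda$. We count the vectors of norm 3 in $P_b\otimes P$. For $P=P_1$ their number will turn out to be divisible by an integer larger than itself.

We quote three standard facts, the first two from \cite[Chapters 10--12]{SPLAG} and the third from \cite{ATLAS}.

\medskip
{\bf Fact 1:}
\begin{itemize}
\item[(a)] The Golay code $\Gol\leq\F_2^{24}$ is self-dual, with weights $0,8,12,16,24$. So two distinct \textit{octads} (supports of words of weight 8) share at most 4 points. Every coset of odd weight contains exactly one word of weight 1 or 3.
\item[(b)] The group $\Aut(\Gol)=M_{24}$ has order $2^{10}\cdot3^3\cdot5\cdot7\cdot11\cdot23$, and its non-trivial elements fix at most 8 points.
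\end{itemize}

{\bf Fact 2:}
\begin{itemize}
\item[(a)] $\Lambda$ has $196560=48\cdot4095$ minimal vectors.
\item[(b)] Let $f_1,\ldots,f_{24}\in\Lambda$ be congruent modulo $2\Lambda$, with $f_i\cdot f_j=8\delta_{ij}$. Then the reductions modulo 2 of the $c\in\Z^{24}$ with $\frac14\sum c_if_i\in\Lambda$ form a Golay code. Changing the signs of the $f_i$ on an octad of this code is an automorphism of $\Lambda$.
\end{itemize}

{\bf Fact 3:}
\begin{itemize}
\item[(a)] The simple group $\PSL_2(25)$ has order 7800. Its maximal subgroups are $5^2{:}12$, the dihedral groups $D_{24}$ and $D_{26}$ of orders 24 and 26, and two classes of 65 groups $S_5$. Its subgroups of order 5 form two classes of length 78, which are fused in $\PGL_2(25)$.
\item[(b)] The only involution in $\SL_2(25)$ is the central one. A faithful complex character of degree 12 of $\SL_2(25)$ takes the value 0 on the elements of order 3. It takes the value 2 on all generators of the subgroups of order 5 in one of the two classes.
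\end{itemize}

\subsection{Frames and triples.}

Put $V:=P/\beta P\cong\F_2^{12}$. By (\ref{minima}) no minimal vector lies in $\beta P$, and two minimal vectors $x\neq\pm y$ in the same class satisfy $4\leq N(x\pm y)=4\pm x\cdot y$, so $x\cdot y=0$. By Fact 2(a) each of the 4095 classes $0\neq w\in V$ therefore contains exactly 48 minimal vectors $\pm x_1,\ldots,\pm x_{24}$, with $x_i\cdot x_j=4\delta_{ij}$ (cf.\ \cite[Section 3]{dim72}). We call them the \textit{frame} of $w$, and write $\Gol$ for the Golay code that Fact 2(b) attaches to the vectors $f_i=\alpha x_i$. The stabiliser of $w$ in $\Aut(P)$ permutes the 24 pairs $\pm x_i$ through a subgroup of $M_{24}$, and the kernel of this action is a 2-group.

A \textit{triple} of $w$ is a set of three distinct pairs $\pm x_i,\pm x_j,\pm x_k$ with $x_i+x_j+x_k\in\alpha P$; we identify it with $\{i,j,k\}$. These are the configurations searched for in \cite{NP} and \cite{Harada}. Let $t(w)$ be the number of triples of $w$, and put
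$$T:=\sum_{w\neq0}t(w).$$
By the proof of Theorem \ref{main}, the lattice $P_b\otimes P$ has $48T$ vectors of norm 3. The triples of $w$ are the words of weight 3 in the linear code
$$C:=\Bigl\{c\in\F_2^{24}\ \Big|\ \sum c_ix_i\in\alpha P\Bigr\}.$$

\begin{lemma}\label{code}
The code $C$ contains $\Gol$ and has no word of weight $1$ or $2$. If $C$ is even, then $t(w)=0$. Otherwise $t(w)=|C|/2^{13}$ is a power of $2$, and $C$ is spanned by $\Gol$ and the triples.
\end{lemma}

\begin{proof}
If $\frac14\sum c_i\alpha x_i\in P$, then $\sum c_ix_i\in2\beta P\subset\alpha P$. So $\Gol\leq C$. A word of weight 1 or 2 would give $x_i\in\alpha P$ or $x_i+x_j\in2P$, against (\ref{minima}). By Fact 1(a) the triples thus form a system of representatives of the odd cosets in $C/\Gol$.
\end{proof}

\begin{lemma}\label{octads}
There are octads $O_1,\ldots,O_{24}$ of $\Gol$ with $\beta x_i=\frac12\sum_{j\in O_i}\pm x_j$. One has $i\in O_i$, and $j\in O_i$ if and only if $i\in O_j$. For any triple $\tau$ the three octads $O_j$, $j\in\tau$, partition $\{1,\ldots,24\}$; equivalently, $|O_i\cap\tau|=1$ for all $i$.
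\end{lemma}

\begin{proof}
We have $\beta x_i=\frac12\sum_jc_{ij}x_j$ with $c_{ij}=\frac12\beta x_i\cdot x_j$. Here $c_{ii}=1$, and $c_{ij}\in\Z$ because $x_j-x_i\in\beta P$ and $\beta P\cdot\beta P\subset2\Z$. As $x_i=\frac14\sum_jc_{ij}\alpha x_j$ lies in $P$, the odd $c_{ij}$ mark a non-zero word of $\Gol$. Comparing norms gives $\sum_jc_{ij}^2=8$, so eight of the $c_{ij}$ are $\pm1$ and the others vanish. The symmetry follows from $c_{ij}+c_{ji}=\frac12(\beta+\alpha)x_i\cdot x_j=0$ for $i\neq j$.

For a triple $\tau$ write $\sum_{j\in\tau}x_j=\alpha y$. Then $N(y)=3$ and $y\equiv\alpha y\equiv x_i\bmod\beta P$ for every $i$. So $N(y-x_i)=5-y\cdot x_i$ is even, and $\sum_{j\in\tau}c_{ji}=y\cdot x_i$ is odd. Hence the three octads cover all 24 points.
\end{proof}

\begin{lemma}\label{div}
$T$ is divisible by $21$.
\end{lemma}

\begin{proof}
The group $\Aut(P_b)\cong\pm\PSL_2(7)$ (see \cite[Section 2]{dim72}) acts freely on the embeddings of $P_b$. By Theorem \ref{main} its order 336 divides $48T$, so $7\mid T$.

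For $w\neq0$ with frame $(x_i)$, and for any $w'=y+\beta P\in V$, put
$$d(w,w'):=(x_i\cdot\alpha y\bmod2)_{i}\in\F_2^{24}.$$
Let $e(w,w')$ be $1$ if this is the zero word, $-1$ if it is the all-ones word, and $0$ otherwise. Since $\Lambda$ is unimodular, the maps $x\mapsto x\cdot\alpha y\bmod2$ run once through the $2^{12}$ linear forms on $P/\alpha P$ as $w'$ runs through $V$. So $w'\mapsto d(w,w')$ is a linear map from $V$ onto $C^\perp$, with fibres of size $|C|/2^{12}$. The all-ones word lies in $C^\perp$ exactly when $C$ is even. In both cases of Lemma \ref{code} we obtain
$$2t(w)=\sum_{w'\in V}e(w,w').$$
As $x_i\cdot\alpha x_1=2c_{i1}$ is even, we have $e(w,w+w')=e(w,w')$, and in particular $e(w,w)=e(w,0)=1$.

Now let $w'\neq0$ have the frame $(x'_j)$. Then
$$x_i\cdot x'_j=x_i\cdot\alpha x'_j+x'_j\cdot\alpha x_i\equiv d(w,w')_i+d(w',w)_j\bmod2.$$
For each $j$ the left hand side vanishes for some $i$, because $\sum_i(x_i\cdot x'_j)^2=16<24$. So if $d(w,w')$ is a constant word, then $d(w',w)$ is the same word. This shows that $e(w,w')=e(w',w)$. Therefore $e$ is constant on the six ordered bases of any 2-dimensional subspace of $V$. It follows that $2T\equiv2\cdot4095\equiv0\bmod6$.
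\end{proof}

\begin{lemma}\label{sixteen}
If $-1$ is the only involution in $\Aut(P)$, then $t(w)\leq16$ for all $w\neq0$.
\end{lemma}

\begin{proof}
Otherwise some $t(w)\geq32$. By Lemma \ref{code} the code $D:=C^\perp\leq\Gol$ then has at most 64 words and does not contain the all-ones word. Moreover the 24 coordinates are distinct non-zero linear forms on $D$. So $s(d):=\sum_i(-1)^{d_i}$ satisfies $\sum_{d\in D}s(d)=0$ and $\sum_{d\in D}s(d)^2=24|D|$. On the weights $0,8,12,16$ the function $s(s-8)$ takes the values $384,0,0,128$. If $D$ has $a$ words of weight 16, then
$$384+128a=24|D|\leq1536,$$
so $a\leq9$. The complement of each $O_i$ is such a word, being orthogonal to $\Gol$ and to all triples. Hence the relation $O_i=O_j$ divides the 24 indices into at most 9 classes, which we call blocks.

By the symmetry in Lemma \ref{octads} every $O_i$ is a union of blocks. If $j\in O_i$ lies outside the block of $i$, then the blocks of $i$ and $j$ both lie in $O_i\cap O_j$, so together they have at most 4 elements. Some block has at least 3 elements. If it has exactly 3, then its octad consists of 6 blocks, which leaves at most 3 blocks for the other 16 indices. In any case there is a block with at least 4 elements, and such a block is equal to its octad $O$.

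So $c_{ij}=0$ whenever exactly one of $i,j$ lies in $O$. The $\Q$-span $W$ of the $x_i$ with $i\in O$ and its orthogonal complement $W^\perp$ are therefore $K$-subspaces, and $W$ is also spanned by the $f_i=\alpha x_i$ with $i\in O$. By Fact 2(b) the map which is $-1$ on $W$ and $1$ on $W^\perp$ preserves $P$. It is a second involution in $\Aut(P)$, a contradiction.
\end{proof}

\subsection{The group $\SL_2(25)$.}

We now assume that $\Aut(P)\cong\SL_2(25)$. Then $G:=\Aut(P)/\{\pm1\}$ acts on $V$ and on the set of all $T$ triples. By Fact 1(b) the stabiliser $G_w$ of a class $w\neq0$ has order dividing 120.

\begin{lemma}\label{five}
At least $780$ non-zero classes in $V$ are fixed by an element of order $5$.
\end{lemma}

\begin{proof}
We identify an element $g\in G$ of odd order with its lift of odd order. Averaging over $\langle g\rangle$ shows that its fixed space is $V^g=P^g/\beta P^g$. By Fact 3(b) this has dimension $12/3=4$ if $g$ has order 3. Similarly there are 78 subgroups $U$ of order 5 with $\dim V^U=(12+4\cdot2)/5=4$.

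We first show that a subgroup $A\cong A_5$ of $G$ fixes at most one non-zero class. Choose $S=\langle g,j\rangle\cong S_3$ in $A$, with $g$ of order 3 and $j$ of order 2. A lift $J$ of $j$ acts on the 4-dimensional lattice $P^g$ with $J^2=-1$. From $(1+J)^2=2J$ we see that the determinant of $1+J$ on $P^g$ has $\beta$-adic valuation 2. So the kernel $V^S$ of $1+j$ on $V^g$ has dimension at most 2. The normaliser $D_{24}$ of $\langle g\rangle$ contains $S$ and acts on $V^g$ through a 2-group, so it fixes some $0\neq w_0\in V^S$. As $D_{24}$ is maximal, it equals $G_{w_0}$, and $A$ does not fix $w_0$. Hence $\dim V^A\leq1$.

By Fact 3(a) each $U$ lies in $130\cdot6/156=5$ subgroups $A_5$. Suppose that $G_w$ contains $U$ and a second subgroup of order 5. Since $25\nmid|G_w|$, the group $G_w$ is not contained in $5^2{:}12$. So it lies in some $S_5$ and contains one of these five groups $A_5$. Thus at least $15-5=10$ non-zero classes in $V^U$ are fixed by no other subgroup of order 5. Letting $U$ vary gives $78\cdot10$ distinct classes.
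\end{proof}

The lattice $P_1$ and its automorphism group $\SL_2(25)$ are taken from \cite{Hentschel} and \cite[Table 1]{dim72}. By definition $\Gamma$ is the trace lattice of $P_b\otimes P_1$.

\begin{cor}
The lattice $P_1$ has no sublattice isometric to $P_b$, and $\min(P_b\otimes P_1)=4$. So $\Gamma$ is extremal.
\end{cor}

\begin{proof}
Let $P=P_1$. The stabiliser in $G$ of a triple $\tau$ of $w$ lies in $G_w$, so its order divides 120.
\begin{itemize}
\item It contains no involution. An involution would fix one of the three pairs $\pm x_i$ in $\tau$, whereas its lifts have square $-1$.
\item It contains no element of order 5. Such an element would fix each $j\in\tau$, hence preserve each of the three disjoint octads $O_j$, and fix at least 3 points in each of them. Nine fixed points contradict Fact 1(b).
\end{itemize}
So every orbit of triples has length 2600 or 7800. Together with Lemma \ref{div} this shows that $T$ is divisible by $21\cdot2600=54600$.

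If $w\neq0$ is fixed by an element of order 5, then this element fixes none of the triples of $w$. So $5\mid t(w)$, and $t(w)=0$ by Lemma \ref{code}. Lemmas \ref{sixteen} and \ref{five} now give
$$T\leq16\,(4095-780)=53040<54600.$$
Hence $T=0$, and the assertions follow from Theorem \ref{main}.
\end{proof}

The computation in \cite[Corollary 5.4]{CN} also shows that each of $P_2,\ldots,P_9$ does contain $P_b$. We have not reproved this.

\end{document}
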